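\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\wdt}{\widetilde}
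\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Direct Proof of the Large Deviations Principle for\\ Second-Order Fast-Slow Stochastic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Yin obtained a large deviations principle for a strongly damped second-order equation, jointly with the occupation measure of a fully coupled fast diffusion. Their proof rests on Puhalskii's analysis of first-order systems. We give a short proof that uses no result of either paper and solves no partial differential equation. The lower bound comes from an explicit drift that keeps a prescribed density invariant for every value of the slow variable, and the approximation this requires follows from Jensen's inequality. The inertia is removed by one integration by parts. The force and the friction may be merely measurable in time and in the fast variable. Two of the original hypotheses on the fast drift contradict each other. We prove the theorem under a consistent form of them, and show by example that deleting either one is not enough.
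\end{abstract}

\section{Introduction}\label{sec:int}

Long-time and multi-scale limits of stochastic systems remain an active subject. Large deviations of occupation measures were studied in weighted topologies by Ferr\'e and Stoltz \cite{FS20}, and jointly with a mean-field limit by Dupuis and Rousset \cite{DR26}. Qian \cite{Qian26} combined the small-mass limit with averaging over a fast diffusion. This paper concerns the system
\begin{equation}\label{eq:sys}
\begin{cases}
\eps^2\ddot X^\eps_t=F^\eps_t(X^\eps_t,Y^\eps_t)-\lambda^\eps_t(X^\eps_t,Y^\eps_t)\dot X^\eps_t,
& X^\eps_0=x_0^\eps\in\R^d,\quad \dot X^\eps_0=x_1^\eps\in\R^d,\\[1ex]
dY^\eps_t=\dfrac1\eps b^\eps_t(X^\eps_t,Y^\eps_t)\,dt+\dfrac1{\sqrt\eps}\sigma^\eps_t(X^\eps_t,Y^\eps_t)\,dW_t,
& Y^\eps_0=y_0^\eps\in\R^l,
\end{cases}
\end{equation}
where $\lambda^\eps$ is scalar and $W$ is a multidimensional Brownian motion.

The system describes a strongly damped particle that interacts with a rapidly changing medium. The velocity relaxes in time $\eps^2$ and the medium in time $\eps$. One therefore expects $X^\eps$ to follow the equation $\dot X=F/\lambda$, so that its rare behavior is governed by the occupation measure $\mu^\eps$ of $Y^\eps$. Nguyen and Yin \cite[Theorem 2.1]{NY} expressed this as a large deviations principle (LDP) for $(X^\eps,\mu^\eps)$. Our aim is a short and complete proof of that theorem.

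The LDP for occupation measures goes back to Donsker and Varadhan \cite{DV76}. For first-order fast-slow diffusions, see Veretennikov \cite{Ver99} and Feng and Kurtz \cite{FK06}; for strong damping without a fast variable, see Cerrai and Freidlin \cite{CF15}. Liptser \cite{Lip96} introduced the joint LDP for the slow path and the occupation measure, and proved it in dimension one, for an autonomous fast motion, by estimating probabilities of small balls. Puhalskii \cite{Puh16} treated fully coupled first-order systems by identifying all subsequential rate functions. This takes projections in weighted Sobolev spaces, estimates for auxiliary elliptic equations, an analysis of maximizers, and a separate approximation theorem. The proof in \cite{NY}, the only one we know for \eqref{eq:sys}, expands the inertial terms by It\^o's formula and then appeals to \cite[Sections 6--9]{Puh16}.

We return to small balls, and replace that analysis by three observations.
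\begin{enumerate}
\item A positive density $m$ and a divergence-free field $j$ determine an explicit drift for which $m$ is invariant \emph{whatever the value of the slow variable}. After this change of drift the averaged equation is Lipschitz. We never have to study how an invariant measure depends on a parameter.
\item Any pair $(m,j)$ of finite cost can be regularized by mapping it into a ball and adding a small independent noise. The regularized fields are conditional expectations, so Jensen's inequality controls their cost.
\item The inertia disappears when $\eps^2\ddot X^\eps$ is integrated by parts against a smooth approximation of $1/\lambda$. The friction itself is never differentiated.
\end{enumerate}

Several ingredients are borrowed. Exponential martingales for upper bounds and changes of measure for lower bounds are classical \cite{DV76,Lip96}, and integration by parts is the usual way to treat a small mass \cite{CF15,NY}. Describing the cost by a density and a current is the ``level 2.5'' point of view \cite{BC15}. For Markov chains, approximation by finitely supported divergence-free flows appears in \cite{BFG15}. Budhiraja, Dupuis, and Ganguly \cite{BDG18} perturb the controls of a finite-state fast process so that the limit equation has a unique solution, and the first observation is an analogue for diffusions. Lemma \ref{lm:stat} is known \cite{BKR96,BRS02}; we include a proof.

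Section \ref{sec:re} states the theorem and compares its hypotheses with those of \cite{NY}, which need a correction. Section \ref{sec:proof} contains the proof, and Section \ref{sec:ex} gives examples.

\section{Second-Order Systems with a Fast Diffusion}

\subsection{Notation, Assumptions, and Results}\label{sec:re}

Let $\M(\R^l)$ be the space of finite measures with the weak topology. Let $\C_\uparrow(\R_+,\M(\R^l))$ consist of the continuous paths $(\mu_t)$ with nonnegative increments and $\mu_t(\R^l)=t$. We identify such a path with a measure $\mu(ds,dy)$. The state space is
\[
\Sp=\C(\R_+,\R^d)\times\C_\uparrow(\R_+,\M(\R^l)),
\]
with locally uniform convergence. Open balls are denoted by $B(z,\delta)$.

Let $\mathcal P(\R^l)$ be the set of probability densities $m$ with $\sqrt m\in\mathbb W^{1,2}(\R^l)$. Such an $m$ lies in $\mathbb W^{1,1}(\R^l)$, and $\nabla m=0$ a.e.\ on $\{m=0\}$. We put $0/0=0$ and $\|v\|_A^2=v^\top Av$. The subscript in $\C_0^k$ means compact support. On functions of $(s,x,y)$, the operators $\nabla$ and $\di$ act in $y$.

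All coefficients are Borel, and we write $\Sigma^\eps=\sigma^\eps(\sigma^\eps)^\top$ and $G^\eps=F^\eps/\lambda^\eps$. For each $\eps$ we are given a weak solution of \eqref{eq:sys} on a space $(\Omega^\eps,(\F^\eps_t),\PP^\eps)$. It need not be unique, and its initial data may be random. Put
\[
p^\eps=\dot X^\eps,\qquad \mu^\eps(ds,dy)=\delta_{Y^\eps_s}(dy)\,ds,\qquad Z^\eps=(X^\eps,\mu^\eps).
\]

\begin{deff}
The family $\{Z^\eps\}$ obeys the \emph{LDP} with rate function $\I$ if $\I$ has compact sublevel sets, $\liminf\eps\log\PP^\eps(Z^\eps\in A)\ge-\inf_A\I$ for open $A$, and $\limsup\eps\log\PP^\eps(Z^\eps\in A)\le-\inf_A\I$ for closed $A$. It obeys the \emph{local LDP} if, for every $z$,
\[
\lim_{\delta\to0}\liminf_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in B(z,\delta))
=\lim_{\delta\to0}\limsup_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in B(z,\delta))=-\I(z).
\]
It is \emph{exponentially tight} if the infimum over compact $A$ of $\limsup\eps\log\PP^\eps(Z^\eps\notin A)$ is $-\infty$.
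\end{deff}

The next two assumptions are imposed for all $T,L>0$, with
$D=[0,T]\times\{|x|\le L\}\times\R^l$ and a constant $K=K_{T,L}$.

\begin{asp}\label{asp:1}
There are $\kappa>0$ and $c_T\ge0$ such that, for small $\eps$,
\begin{gather}
\lambda^\eps\ge\kappa\quad\text{and}\quad x^\top G^\eps\le c_T(1+|x|^2)\quad\text{on }[0,T]\times\R^d\times\R^l,\label{eq:growth}\\
|F^\eps|+\lambda^\eps+\|\Sigma^\eps\|\le K\quad\text{on }D.\label{eq:bdd}
\end{gather}
Moreover, $(F^\eps,\lambda^\eps,b^\eps,\Sigma^\eps)\to(F,\lambda,b,\Sigma)$ uniformly on bounded sets, and
\begin{equation}\label{eq:ell}
\ell_{T,L}:=\lim_{M\to\infty}\limsup_{\eps\to0}\sup_{D\cap\{|y|\ge M\}}\frac{y^\top b^\eps_s(x,y)}{|y|}<0 .
\end{equation}
\end{asp}

\begin{asp}\label{asp:2}
For each $s$, the functions $b_s$, $\Sigma_s$, and $\di\Sigma_s$ are continuous in $(x,y)$. On $D$, the functions $F$ and $\lambda$ are $K$-Lipschitz in $x$, the matrix $\Sigma$ is $\C^1$ in $y$ with $|\nabla\Sigma|\le K$ and $\Sigma\ge K^{-1}I$, and
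\begin{equation}\label{eq:b}
|b_s(x,y)|\le K(1+|y|),\qquad y^\top b_s(x,y)\le K-|y|^2/K .
\end{equation}
\end{asp}

In particular, $G=F/\lambda$ is bounded and Lipschitz in $x$ on $D$.

\paragraph{Rate function.}
Let $\G$ be the set of $(\varphi,\mu)\in\Sp$ for which $\varphi$ is absolutely continuous and $\mu=m_s(y)\,dy\,ds$, with $m_s\in\mathcal P(\R^l)$ for a.e.\ $s$. For such a pair, with the coefficients evaluated at $(s,\varphi_s,y)$, set
\begin{align*}
\JJ_s&=\sup_{h\in\C_0^1(\R^l)}\int\Big(\nabla h^\top\big(\tfrac12\di(\Sigma m_s)-bm_s\big)-\tfrac12\|\nabla h\|_\Sigma^2\,m_s\Big)dy,\\
\I_1(\varphi,\mu)&=\int_0^\infty\Big[\sup_{\beta\in\R^d}\beta^\top\Big(\dot\varphi_s-\int Gm_s\,dy\Big)+\JJ_s\Big]ds .
\end{align*}
Outside $\G$, set $\I_1=\infty$. This is the function defined in \cite{NY}.

\begin{thm}\label{thm:main}
Let Assumptions {\rm\ref{asp:1}} and {\rm\ref{asp:2}} hold. Suppose that $\{x_0^\eps\}$ obeys the LDP with rate function $\I_0$, that $\{y_0^\eps\}$ is exponentially tight, and that $\eps|x_1^\eps|\le N_1$ a.s.\ for a constant $N_1$ and all small $\eps$. Put $\I(\varphi,\mu)=\I_0(\varphi_0)+\I_1(\varphi,\mu)$.
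\begin{itemize}
\item[\rm(i)] The family $\{(X^\eps,\mu^\eps)\}$ obeys the local LDP in $\Sp$ with the function $\I$.
\item[\rm(ii)] If $\ell_{T,L}=-\infty$ for all $T,L$, it obeys the LDP in $\Sp$ with rate function $\I$.
\end{itemize}
\end{thm}

By \eqref{eq:b}, the condition in (ii) is automatic when $b^\eps=b$, or when $b^\eps-b$ is bounded on each $D$ uniformly in $\eps$. The contraction principle gives the following consequence.

\begin{cor}
In case {\rm(ii)}, $\{X^\eps\}$ obeys the LDP in $\C(\R_+,\R^d)$ with rate function $\inf_\mu\I(\cdot,\mu)$.
\end{cor}

\begin{rem}\label{rem:hyp}
As printed, the hypotheses of \cite[Theorem 2.1]{NY} cannot all hold. Condition (2.3) there bounds $b^\eps$, and hence $b$, uniformly in $y$, while condition (2.9) there forces $|b|$ to grow linearly. To obtain a statement with content, we let the bound on $b^\eps$ be local in $y$. The hypotheses of \cite{NY} then imply Assumptions \ref{asp:1} and \ref{asp:2}. In particular, \eqref{eq:ell} is their (2.5), and \eqref{eq:b} follows from their (2.9) and the Lipschitz continuity of $b$ in $y$. Their bounds on the derivatives of $\lambda^\eps$ and the Lipschitz continuity of $\nabla\Sigma$ are not needed.

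Section \ref{sec:counter} shows that the full LDP is false if one merely deletes either of the two conflicting conditions. This is why (ii) asks for $\ell_{T,L}=-\infty$, which is the form of \eqref{eq:ell} in \cite{Puh16}. We use it only for exponential tightness. Finally, we read the condition ``$\limsup\eps|x_1^\eps|<\infty$ a.s.''\ of \cite{NY} as a nonrandom bound. It is used that way there, and Section \ref{sec:counter} shows that it must be read so.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsubsection{A Road Map}

\noindent{\bf Step 1.} A pathwise estimate confines $X^\eps$ to a compact set, and a Lyapunov function controls $\mu^\eps$ (Section \ref{sec:tight}).

\noindent{\bf Step 2.} We express the rate function through a density and a current (Section \ref{sec:rate}).

\noindent{\bf Step 3.} We bound the probability of a small ball from above (Section \ref{sec:upper}).

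\noindent{\bf Step 4.} We change the fast drift. Step 3, applied to the new system, gives its law of large numbers, and the lower bound follows (Section \ref{sec:lower}).

\smallskip
Besides basic analysis and stochastic calculus, we use general facts about LDPs from \cite{DZ98} and Krylov's estimate \eqref{eq:krylov}. The latter is needed only if $F$ or $\lambda$ is discontinuous in $y$.

We fix $T$ and write $\Sp_T$ and $\I_1^T$ for the analogues of $\Sp$ and $\I_1$ on $[0,T]$. Until Section \ref{sec:end} we assume that
\begin{equation}\label{eq:N}
|x_0^\eps|\le N,\qquad |y_0^\eps|\le N,\qquad \eps|x_1^\eps|\le N\qquad\text{a.s.}
\end{equation}
The parameter $\eps$ may tend to $0$ through any subset of $(0,1]$. Estimates are meant for small $\eps$, and $C$ denotes constants independent of $\eps$.

Fix a smooth $\chi:\R^l\to[0,1]$ that equals $1$ for $|y|\le1$ and $0$ for $|y|\ge2$. Put
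\[
\chi_R(y)=\chi(y/R),\qquad \pi_R(y)=\chi_{2R}(y)\,y .
\]
The map $\pi_R$ has compact support and is the identity on $\{|y|\le2R\}$. It satisfies $|\pi_R(y)|\le|y|\wedge4R$, and its Jacobian matrix $\pi_R'$ is bounded uniformly in $R$.

\subsubsection{Exponential Tightness}\label{sec:tight}

\begin{lm}\label{lm:path}
There are constants $L$ and $C$ such that, for small $\eps$, almost surely,
\begin{equation}\label{eq:path}
|X^\eps_t|\le L\quad\text{and}\quad |p^\eps_t|\le C+\frac N\eps e^{-\kappa t/\eps^2}\quad\text{for }t\le T,\qquad \int_0^T|p^\eps_t|^2dt\le C .
\end{equation}
\end{lm}

\begin{proof}
Let $V(x)=\log(1+|x|^2)$, so that $|\nabla V|\le1$, $\nabla^2V\le2I$, and $\nabla V^\top G^\eps\le2c_T$. Choose $L$ with $\log(1+L^2)>\log(1+N^2)+2c_TT+1$, and let $\tau=T\wedge\inf\{t:|X^\eps_t|\ge L\}$. The first equation of \eqref{eq:sys} reads
\begin{equation}\label{eq:p}
\eps^2\dot p^\eps=\lambda^\eps(G^\eps-p^\eps).
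\end{equation}
Variation of constants gives both bounds on $p^\eps$ up to time $\tau$. By \eqref{eq:p}, the function $q_t=\frac d{dt}V(X^\eps_t)-2c_T$ satisfies $\dot q\le-\eps^{-2}\lambda^\eps q+2|p^\eps|^2$. Hence
\[
q_t\le|x_1^\eps|e^{-\kappa t/\eps^2}+2\int_0^te^{-\kappa(t-s)/\eps^2}|p^\eps_s|^2ds,
\qquad\text{so}\qquad\int_0^\tau q_t\,dt\le C\eps .
\]
For small $\eps$ this gives $|X^\eps_\tau|<L$, and so $\tau=T$.
\end{proof}

By \eqref{eq:path} and the Arzel\`a--Ascoli theorem, $X^\eps$ lies in a fixed compact set of paths. From now on $D$ and $K$ refer to this $L$, which we are free to enlarge. Let $\Sp_{T,L}$ be the part of $\Sp_T$ where $\sup|\varphi|\le L$. For $z=(\varphi,\mu)\in\Sp_{T,L}$ and a function $g$ on $D$, write
\[
\langle g,z\rangle=\int g_s(\varphi_s,y)\,\mu(ds,dy),\qquad\text{so that}\qquad\langle g,Z^\eps\rangle=\int_0^Tg_s(X^\eps_s,Y^\eps_s)\,ds .
\]
Convergence of $\mu$ in $\Sp_T$ is weak convergence on $[0,T]\times\R^l$. Moreover,
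\begin{equation}\label{eq:cont}
z\mapsto\langle g,z\rangle\text{ is continuous if $g$ is bounded, Borel in $s$, and continuous in $(x,y)$.}
\end{equation}
Indeed, by the Scorza-Dragoni and Tietze theorems, $g$ agrees with a continuous function with the same bound outside an arbitrarily small set of times, and every $\mu$ has Lebesgue measure as its time marginal.

Define
\[
\LL^\eps h=\tfrac12\tr(\Sigma^\eps\nabla^2h)+\nabla h^\top b^\eps,\qquad \HH^\eps h=\LL^\eps h+\tfrac12\|\nabla h\|^2_{\Sigma^\eps},
\]
and define $\LL,\HH$ in the same way from $\Sigma,b$. For smooth $h(s,y)$, It\^o's formula shows that the exponential below is the terminal value of a positive local martingale starting at $1$. Thus
\begin{equation}\label{eq:mart}
\E^\eps\exp\Big\{h(T,Y^\eps_T)-h(0,y_0^\eps)-\langle\partial_sh,Z^\eps\rangle-\frac1\eps\langle\HH^\eps h,Z^\eps\rangle\Big\}\le1 .
\end{equation}
Also, \eqref{eq:ell} and the local boundedness of $b^\eps$ give an $\alpha>0$ with
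\begin{equation}\label{eq:drift}
y^\top b^\eps\le C-\alpha|y|\quad\text{on }D .
\end{equation}

\begin{prop}\label{prop:tight}
If $\ell_{T,L}=-\infty$, then $\{Z^\eps\}$ is exponentially tight in $\Sp_T$ along every sequence $\eps\to0$.
\end{prop}

\begin{proof}
Take $h=(1+|y|^2)^{1/2}$, for which $\HH^\eps h\le C+y^\top b^\eps/h$. For every integer $k\ge1$ there is $M_k$ such that $\HH^\eps h\le C-k^2\1_{\{|y|>M_k\}}$ for small $\eps$. Here $C$ does not depend on $k$, by \eqref{eq:drift}. Then \eqref{eq:mart} gives
\[
\PP^\eps\big(\mu^\eps(|y|>M_k)>1/k\big)\le e^{(C-k)/\eps}.
\]
After enlarging $M_k$, this also holds for the finitely many remaining terms of the sequence. The set of $\mu$ with $\mu(|y|>M_k)\le1/k$ for all $k\ge k_0$ is compact by Prokhorov's theorem. The measure $\mu^\eps$ lies outside it with probability at most $2e^{(C-k_0)/\eps}$.
\end{proof}

\subsubsection{Characterization of the Rate Function}\label{sec:rate}

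In the next lemma $(s,x)$ is frozen, so $\Sigma$ is a function of $y$ alone. Call a probability measure $\nu$ \emph{stationary for a drift} $f$ if $f\in L^2(\nu)$ and
\begin{equation}\label{eq:stat}
\int\big(\tfrac12\tr(\Sigma\nabla^2h)+\nabla h^\top f\big)\,d\nu=0\qquad\text{for all }h\in\C_0^\infty(\R^l).
\end{equation}

\begin{lm}\label{lm:stat}
{\rm(a)} If $\nu$ is stationary for $f$, it has a density $m\in\mathcal P(\R^l)$, and
\[
\int\frac{|\nabla m|^2}m\,dy\le C\Big(1+\int|f|^2d\nu\Big),\qquad C=C(K,l).
\]
Its \emph{current} $j=fm-\frac12\di(\Sigma m)$ is divergence-free.

{\rm(b)} If one stationary measure for $f$ has a positive $\C^1$ density, there is no other.
\end{lm}

\begin{proof}
(a) Let $\omega_\delta$ be the probability density proportional to $(\delta^2+|y|^2)^{-l}$. It satisfies $|\nabla\omega_\delta|\le l\omega_\delta/\delta$ and $|y||\nabla\omega_\delta|\le2l\omega_\delta$. Put $m_\delta=\omega_\delta*\nu$ and
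\[
j_\delta(y)=\int\Big(f(y')\omega_\delta(y-y')-\tfrac12\Sigma(y')\nabla\omega_\delta(y-y')\Big)\nu(dy').
\]
By cutting off with $\chi_R$, \eqref{eq:stat} extends to $h=\omega_\delta(y-\cdot)$, and it then says that $\di j_\delta=0$. The field $j_\delta$ is integrable and $\log m_\delta$ is Lipschitz. Testing against $\chi_R\log m_\delta$ and letting $R\to\infty$ therefore gives
\begin{equation}\label{eq:orth}
\int\frac{j_\delta^\top\nabla m_\delta}{m_\delta}\,dy=0 .
\end{equation}
Since $\Sigma$ is Lipschitz, $j_\delta=\omega_\delta*(f\nu)-\frac12\Sigma\nabla m_\delta+r_\delta$ with $|r_\delta|\le Cm_\delta$. Also $|\omega_\delta*(f\nu)|^2\le m_\delta\cdot\omega_\delta*(|f|^2\nu)$. So \eqref{eq:orth} and the Cauchy--Schwarz inequality give the asserted bound for $m_\delta$. Thus $\sqrt{m_\delta}$ is bounded in $\mathbb W^{1,2}$, and a subsequence converges weakly there and strongly in $L^2_{\rm loc}$ as $\delta\to0$. The square of the limit is a density of $\nu$ and inherits the bound. Now \eqref{eq:stat} says that $\di j=0$.

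(b) For any stationary density $m$, the function $e=(|j|^2+|\nabla m|^2)/m$ is integrable, and $j_\delta=\omega_\delta*j$. By Cauchy--Schwarz, the integrand in \eqref{eq:orth} is dominated by $\omega_\delta*e$, which tends to $e$ in $L^1$. Along a subsequence the integrand tends a.e.\ to $j^\top\nabla m/m$; on $\{m=0\}$ this holds because $e=0$ there. Hence $\int j^\top\nabla m/m\,dy=0$, that is,
\[
\int\frac{\|\nabla m\|^2_\Sigma}m\,dy=\int(2f-\di\Sigma)^\top\nabla m\,dy .
\]
The right side is linear in $m$. Apply this identity to the positive $\C^1$ density $m_1$, to another stationary density $m_2$, and to their average. We get
\[
0=\int\Big(\frac{\|\nabla m_1\|_\Sigma^2}{m_1}+\frac{\|\nabla m_2\|_\Sigma^2}{m_2}-\frac{\|\nabla(m_1+m_2)\|_\Sigma^2}{m_1+m_2}\Big)dy
=\int\frac{\|m_1\nabla m_2-m_2\nabla m_1\|_\Sigma^2}{m_1m_2(m_1+m_2)}\,dy .
\]
So $\nabla(m_2/m_1)=0$ a.e., and $m_2=m_1$.
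\end{proof}

For $z=(\varphi,\mu)\in\Sp_{T,L}$, define
\[
J(z)=\sup\big\{-\langle\HH h,z\rangle:\ h\in\C_0^\infty([0,T]\times\R^l)\big\},
\]
and consider the averaged equation
\begin{equation}\label{eq:ode}
\varphi_t=\varphi_0+\langle G\1_{[0,t]},z\rangle,\qquad t\le T .
\end{equation}
In the next lemma the coefficients are evaluated at $(s,\varphi_s,y)$.

\begin{lm}\label{lm:rate}
Suppose that $J(z)<\infty$. Then $\mu=m_s(y)\,dy\,ds$, and there is a Borel field $u_s(y)$ with $\frac12\int\|u\|_\Sigma^2\,d\mu=J(z)$ such that $m_s$ is stationary for $b+\Sigma u_s$ for a.e.\ $s$. The currents $j_s$ satisfy
\begin{equation}\label{eq:energy}
\int_0^T\!\!\int\Big(|y|^2m_s+\frac{|\nabla m_s|^2+|j_s|^2}{m_s}\Big)dy\,ds<\infty .
\end{equation}
Moreover, for every $z\in\Sp_{T,L}$, we have $\I_1^T(z)=J(z)$ if \eqref{eq:ode} holds, and $\I_1^T(z)=\infty$ otherwise.
\end{lm}

\begin{proof}
Replacing $h$ by its multiples gives $\langle\LL h,z\rangle^2\le2J(z)\int\|\nabla h\|_\Sigma^2\,d\mu$. By the Riesz representation theorem there is $u$ with
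\[
\frac12\int\|u\|_\Sigma^2\,d\mu\le J(z),\qquad\int(\LL h+\nabla h^\top\Sigma u)\,d\mu=0\quad\text{for all }h\in\C_0^\infty([0,T]\times\R^l).
\]
Write $\mu=\nu_s(dy)\,ds$. Using a countable dense family of test functions, we see that for a.e.\ $s$ the measure $\nu_s$ satisfies \eqref{eq:stat} with $f=b+\Sigma u_s$.

To check that $f\in L^2(\nu_s)$, take a smooth concave $\phi$ with $\phi'(0)=1$ that is eventually constant. Up to a constant, $h=n\phi(|y|^2/(2n))$ is a test function. By \eqref{eq:stat}, $\phi''\le0$, and \eqref{eq:b},
\[
0\le\int\phi'\Big(\frac{|y|^2}{2n}\Big)\Big(\frac12\tr\Sigma+y^\top f\Big)d\nu_s
\le\int\phi'\Big(\frac{|y|^2}{2n}\Big)\Big(C+C|u_s|^2-\frac{|y|^2}{2K}\Big)d\nu_s .
\]
Letting $n\to\infty$, we obtain $\int(|y|^2+|f|^2)\,d\nu_s\le C+C\int|u_s|^2d\nu_s$. Lemma \ref{lm:stat}(a) now gives $m_s\in\mathcal P(\R^l)$ and \eqref{eq:energy}.

Since $\frac12\di(\Sigma m_s)-bm_s=\Sigma u_sm_s-j_s$ and $\di j_s=0$, completing the square shows that $\JJ_s\le\frac12\int\|u_s\|_\Sigma^2m_s\,dy$. On the other hand, integration by parts gives $J(z)\le\int_0^T\JJ_s\,ds$ whenever $\mu$ has densities in $\mathcal P(\R^l)$, whether or not $J(z)$ is finite. So $\I_1^T(z)=\infty$ if $J(z)=\infty$, and otherwise
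\[
J(z)=\int_0^T\JJ_s\,ds=\frac12\int\|u\|_\Sigma^2\,d\mu .
\]
Finally, the supremum over $\beta$ in $\I_1^T$ is $0$ or $\infty$. Equation \eqref{eq:ode} holds exactly when $\varphi$ is absolutely continuous and this supremum vanishes a.e.
\end{proof}

\subsubsection{Upper Bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
For every $z\in\Sp_{T,L}$,
\[
\lim_{\delta\to0}\limsup_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in B(z,\delta))\le-\I_1^T(z).
\]
\end{prop}

Suppose that the left side exceeds $-c$, where $0<c<\infty$. We must show that $\I_1^T(z)\le c$. Along some sequence $\eps\to0$ there are $\delta_\eps\to0$ such that
\begin{equation}\label{eq:A}
\PP^\eps(A^\eps)\ge e^{-c/\eps},\qquad A^\eps=\{Z^\eps\in B(z,\delta_\eps)\}.
\end{equation}
We work along this sequence and put $\widehat\PP^\eps=\PP^\eps(\,\cdot\,|A^\eps)$. The following lemma replaces \eqref{eq:cont} for functions that are only measurable in $y$.

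\begin{lm}\label{lm:meas}
Let $g^\eps$ be uniformly bounded Borel functions on $D$. Suppose that they converge uniformly on bounded sets to a function $g$ that is Lipschitz in $x$, uniformly in $(s,y)$. Then $\langle g^\eps,Z^\eps\rangle\to\langle g,z\rangle$ in $\widehat\PP^\eps$-probability.
\end{lm}

\begin{proof}
We use Krylov's estimate \cite[Chapter 2, Section 2]{Kry80} in the following form. Let $\xi$ be an It\^o process in $\R^l$ with $d\langle\xi\rangle_t=a_t\,dt$, and suppose that $\xi$, its drift, and $a$ are bounded by $M$. Then, for $i\ge0$ and every Borel set $\Gamma\subset[i,i+1]\times\R^l$ of Lebesgue measure $|\Gamma|$,
\begin{equation}\label{eq:krylov}
\E\Big[\int_i^{i+1}(\det a_t)^{1/(l+1)}\1_\Gamma(t,\xi_t)\,dt\,\Big|\,\F_i\Big]\le C_{l,M}|\Gamma|^{1/(l+1)} .
\end{equation}
The process $\xi_t=\pi_R(Y^\eps_{\eps t\wedge T})$ qualifies, with $M$ independent of $\eps$. When $\eps t<T$ and $|Y^\eps_{\eps t}|\le R$, it equals $Y^\eps_{\eps t}$ and has $a_t=\Sigma^\eps\ge(2K)^{-1}I$.

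Cut a Borel set $E\subset[0,T]\times\{|y|\le R\}$ into the slices $E_i=E\cap\{i\eps\le s<(i+1)\eps\}$. Each variable $\mu^\eps(E_i)/\eps$ lies in $[0,1]$, and by \eqref{eq:krylov} its conditional mean given $\F^\eps_{i\eps}$ is at most $C_R(|E_i|/\eps)^{1/(l+1)}$. For $q>0$ and $x\in[0,1]$ we have $e^{qx}\le1+e^qx$. Successive conditioning, and H\"older's inequality for the sum over $i\le T/\eps$, give
\[
\E^\eps e^{q\mu^\eps(E)/\eps}\le\exp\big(C_Re^q|E|^{1/(l+1)}/\eps\big).
\]
By Jensen's inequality and \eqref{eq:A},
\begin{equation}\label{eq:small}
\widehat\E^\eps\mu^\eps(E)\le\big(c+C_Re^q|E|^{1/(l+1)}\big)/q .
\end{equation}

We may assume that $|g^\eps|\le1$. Given $\eta>0$, put $q=(c+1)/\eta$ and choose $R$ with $\mu(|y|\ge R)<\eta$. By Lusin's theorem there is a continuous $\bar g(s,y)$ with $|\bar g|\le1$ such that the set $E=\{(s,y):|y|\le R,\ \bar g(s,y)\ne g_s(\varphi_s,y)\}$ satisfies $\mu(E)\le\eta$ and $C_Re^q|E|^{1/(l+1)}\le1$. Then $\widehat\E^\eps\mu^\eps(E)\le\eta$ by \eqref{eq:small}. Uniformly on $A^\eps$, we have $\int\bar g\,d\mu^\eps\to\int\bar g\,d\mu$, eventually $\mu^\eps(|y|\ge R)<\eta$, and $g^\eps_s(X^\eps_s,y)\to g_s(\varphi_s,y)$ uniformly for $s\le T$, $|y|\le R$. Therefore $\limsup\widehat\E^\eps|\langle g^\eps,Z^\eps\rangle-\langle g,z\rangle|\le8\eta$.
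\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $h\in\C_0^\infty([0,T]\times\R^l)$. By \eqref{eq:cont}, $\langle\HH^\eps h,Z^\eps\rangle\to\langle\HH h,z\rangle$ uniformly on $A^\eps$. Restricting the expectation in \eqref{eq:mart} to $A^\eps$ and using \eqref{eq:A}, we get $-\langle\HH h,z\rangle\le c$. Thus $J(z)\le c$, and by Lemma \ref{lm:rate} it remains to prove \eqref{eq:ode}.

Evaluate $h$ at $(s,Y^\eps_s)$. By \eqref{eq:p},
\begin{equation}\label{eq:split}
\langle G^\eps\1_{[0,t]},Z^\eps\rangle-(X^\eps_t-x_0^\eps)=\eps^2\int_0^th\,dp^\eps+\int_0^t(1-h\lambda^\eps)(G^\eps-p^\eps)\,ds .
\end{equation}
Integration by parts gives
\[
\eps^2\int_0^th\,dp^\eps=\eps^2\big[hp^\eps\big]_0^t-\int_0^tp^\eps(\eps^2\partial_sh+\eps\LL^\eps h)\,ds-\eps^{3/2}\int_0^tp^\eps\,\nabla h^\top\sigma^\eps\,dW .
\]
By \eqref{eq:path}, the first two terms are $O(\eps)$, and the martingale has quadratic variation at most $C\eps^3$. By the exponential martingale inequality and \eqref{eq:A}, its norm exceeds a given $\eta>0$ with $\widehat\PP^\eps$-probability at most $2d\exp(c/\eps-\eta^2/(C\eps^3))$, which tends to $0$.

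By \eqref{eq:path} again, the last term of \eqref{eq:split} has norm at most $C_0\langle|1-h\lambda^\eps|,Z^\eps\rangle+O(\eps)$, where $C_0$ does not depend on $h$. Lemma \ref{lm:meas} lets us pass to the limit:
\[
\big|\langle G\1_{[0,t]},z\rangle-(\varphi_t-\varphi_0)\big|\le C_0\langle|1-h\lambda|,z\rangle .
\]
Letting $h$ tend to $1/\lambda_s(\varphi_s,y)$ in $L^1(\mu)$ proves \eqref{eq:ode}.
\end{proof}

\begin{rem}\label{rem:reuse}
Lemma \ref{lm:rate} and Proposition \ref{prop:upper} use only the following facts about the fast drift: $b$ is continuous in $(x,y)$ and satisfies \eqref{eq:b} on $D$, and $b^\eps\to b$ uniformly on bounded subsets of $D$. We shall apply them to a second drift.
\end{rem}

\subsubsection{Lower Bound}\label{sec:lower}

Fix $z=(\varphi,\mu)\in\Sp_{T,L}$ with $\I_1^T(z)<\infty$, and take $m,u,j$ from Lemma \ref{lm:rate}. Let $\gamma$ be the standard Gaussian density on $\R^l$. We use versions of $m,\nabla m,j$ that are Borel in $(s,y)$, and set $(m_s,j_s)=(\gamma,0)$ at the exceptional times. With the coefficients evaluated at $(s,x,y)$, put
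\[
\Lambda_s(x,y,v,w)=\tfrac12\big\|v+\tfrac12\Sigma w+\tfrac12\di\Sigma-b\big\|^2_{\Sigma^{-1}} .
\]
For $|x|\le L$ this function is continuous in $(x,y,v,w)$, convex in $(v,w)$, and at most $C(1+|y|^2+|v|^2+|w|^2)$. The cost of a density and a current along a path $\psi$ is
\[
\En(\psi,m,j)=\int_0^T\!\!\int\Lambda_s\Big(\psi_s,y,\frac{j_s}{m_s},\frac{\nabla m_s}{m_s}\Big)m_s\,dy\,ds .
\]
It is convex in $(m,j)$. By Lemma \ref{lm:rate}, $\En(\varphi,m,j)=\frac12\int\|u\|_\Sigma^2\,d\mu=\I_1^T(z)$.

\begin{lm}\label{lm:approx}
There are probability densities $m^n_s$ and divergence-free fields $j^n_s$, Borel in $s$ and smooth in $y$, with the following properties.
\begin{itemize}
\item[\rm(a)] For each $n$, the functions $m^n,\nabla m^n,j^n$ are bounded and $m^n\ge\gamma/n$. For $|y|>4n+1$, we have $m^n=\gamma/n$ and $j^n=0$.
\item[\rm(b)] $m^n\to m$ in $L^1([0,T]\times\R^l)$.
\item[\rm(c)] If $\psi^n\to\varphi$ uniformly and $\sup|\psi^n|\le L$, then $\limsup_n\En(\psi^n,m^n,j^n)\le\I_1^T(z)$.
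\end{itemize}
\end{lm}

\begin{proof}
Let $\rho$ be a probability density that is the square of a smooth function supported in the unit ball, so that $\int|\nabla\rho|^2/\rho<\infty$. Put $\rho_n=n^l\rho(n\,\cdot)$ and $\iota^n_s=\1\{\int|j_s|\,dy\le n\}$. Define
\[
\bar m^n_s(y)=\int\rho_n(y-\pi_n(y'))\,m_s(y')\,dy',\qquad
\bar j^n_s(y)=\iota^n_s\int\rho_n(y-\pi_n(y'))\,\pi_n'(y')j_s(y')\,dy',
\]
and let $(m^n,j^n)=(1-\frac1n)(\bar m^n,\bar j^n)+\frac1n(\gamma,0)$. By the chain rule,
\[
\di\bar j^n_s(y)=-\iota^n_s\int\nabla_{y'}\big[\rho_n(y-\pi_n(y'))\big]^\top j_s(y')\,dy'=0,
\]
because the function in brackets is constant outside a compact set. Property (a) is clear from the formulas. Property (b) follows from
$\|\bar m^n_s-m_s\|_1\le\|\rho_n*m_s-m_s\|_1+2\int_{|y|>n}m_s\,dy$.

For (c), fix $s$ and take independent random vectors $\xi,\zeta$ with densities $m_s,\rho$. Then $\xi_n=\pi_n(\xi)+\zeta/n$ has density $\bar m^n_s$. Set
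\[
v_n=\iota^n_s\,\pi_n'(\xi)\frac{j_s}{m_s}(\xi),\qquad
w_n=\frac{\nabla(\chi_nm_s)}{m_s}(\xi)+n\big(1-\chi_n(\xi)\big)\frac{\nabla\rho}\rho(\zeta).
\]
Since $\pi_n$ is the identity on the support of $\chi_n$,
\[
\nabla\bar m^n_s(y)=\rho_n*\nabla(\chi_nm_s)(y)+\int\nabla\rho_n(y-\pi_n(y'))\,(1-\chi_n(y'))\,m_s(y')\,dy' .
\]
This formula and the definition of $\bar j^n_s$ say that
\[
\E[v_n\,|\,\xi_n]=\frac{\bar j^n_s}{\bar m^n_s}(\xi_n),\qquad \E[w_n\,|\,\xi_n]=\frac{\nabla\bar m^n_s}{\bar m^n_s}(\xi_n).
\]
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\En(\psi^n,\bar m^n,\bar j^n)\le\int_0^T\E\,\Lambda_s(\psi^n_s,\xi_n,v_n,w_n)\,ds .
\end{equation}
Pointwise, $\xi_n\to\xi$, $v_n\to(j_s/m_s)(\xi)$, and $w_n\to(\nabla m_s/m_s)(\xi)$. Because $n(1-\chi_n(\xi))\le|\xi|$,
\[
|\xi_n|+|v_n|+|w_n|\le C\Big(1+|\xi|+\frac{|j_s|+|\nabla m_s|}{m_s}(\xi)+|\xi|\,\frac{|\nabla\rho|}\rho(\zeta)\Big).
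\]
By \eqref{eq:energy} and independence, the square of this bound is integrable with respect to $\int_0^T\E(\cdot)\,ds$. So the right side of \eqref{eq:jensen} tends to $\En(\varphi,m,j)$ by dominated convergence. Since $\En$ is convex and $\En(\psi^n,\gamma,0)\le C$, (c) follows.
\end{proof}

We also need an elementary inequality. For probability measures $\Q\ll\PP$ with relative entropy $H(\Q|\PP)$, Jensen's inequality on an event $A$ and on its complement gives
\begin{equation}\label{eq:entropy}
\Q(A)\log\PP(A)\ge-H(\Q|\PP)-\log2 .
\end{equation}

\begin{prop}\label{prop:lower}
For every $\delta>0$ there is $r\in(0,1]$, depending only on $z,\delta,L$ and the limit coefficients, such that if $|x_0^\eps-\varphi_0|\le r$ a.s., then
\[
\liminf_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in B(z,\delta))\ge-\I_1^T(z)-\delta .
\]
\end{prop}

\begin{proof}
Let $\mathcal Z_n$ be the set of points $(\psi,m^n_s\,dy\,ds)\in\Sp_{T,L}$ that satisfy \eqref{eq:ode} and $|\psi_0-\varphi_0|\le1/n$. On this set, Gronwall's inequality gives $\sup|\psi-\varphi|\le C(1/n+\|m^n-m\|_1)$. By Lemma \ref{lm:approx} we can fix $n$ so large that
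\begin{equation}\label{eq:Zn}
\mathcal Z_n\subset B(z,\delta),\qquad \En(\psi,m^n,j^n)\le\I_1^T(z)+\delta\quad\text{on }\mathcal Z_n .
\end{equation}
Take $r=1/n$. Constants may now depend on $n$.

\smallskip\noindent{\bf Step (i): Change of drift.} On $D$ define
\[
\wdt b_s(x,y)=\frac{j^n_s(y)+\frac12\di\big(\Sigma_s(x,y)m^n_s(y)\big)}{m^n_s(y)} .
\]
This drift is continuous in $(x,y)$, is bounded on bounded sets, and equals $\frac12\di\Sigma-\frac12\Sigma y$ for $|y|>4n+1$. So it satisfies \eqref{eq:b} with a larger $K$. Since $\di j^n_s=0$, the density $m^n_s$ is stationary for $\wdt b_s(x,\cdot)$, with diffusion matrix $\Sigma_s(x,\cdot)$, \emph{for every} $|x|\le L$. By Lemma \ref{lm:stat}(b), there is no other stationary measure.

Let $R_\eps\to\infty$ so slowly that $|b^\eps-b|\le1$ and $\Sigma^\eps\ge(2K)^{-1}I$ on $D\cap\{|y|\le R_\eps\}$. Put $u^\eps=(\sigma^\eps)^\top(\Sigma^\eps)^{-1}(\wdt b-b^\eps)$ on this set and $u^\eps=0$ elsewhere. Each $u^\eps$ is bounded, and $|u^\eps|\le C(1+|y|)$. Evaluating $u^\eps$ along the solution, define
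\[
\frac{d\Q^\eps}{d\PP^\eps}=\exp\Big\{\frac1{\sqrt\eps}\int_0^T(u^\eps)^\top dW-\frac1{2\eps}\int_0^T|u^\eps|^2ds\Big\}.
\]
By Girsanov's theorem, under $\Q^\eps$ the process solves \eqref{eq:sys} on $[0,T]$ with a fast drift $\wdt b^\eps$ that equals $\wdt b$ for $|y|\le R_\eps$ and $b^\eps$ elsewhere. The bounds \eqref{eq:path} still hold, and
\begin{equation}\label{eq:H}
\eps H(\Q^\eps|\PP^\eps)=\E_{\Q^\eps}\big\langle\tfrac12|u^\eps|^2,Z^\eps\big\rangle .
\end{equation}

\smallskip\noindent{\bf Step (ii): Law of large numbers.} Both $\wdt b$ and $b^\eps$ satisfy \eqref{eq:drift}, hence so does $\wdt b^\eps$. The corresponding operator therefore satisfies $\wdt\LL^\eps|y|^4\le C-\alpha|y|^3$. It\^o's formula and localization give
\begin{equation}\label{eq:third}
\alpha\,\E_{\Q^\eps}\int_0^T|Y^\eps_s|^3ds\le CT+\eps N^4 .
\end{equation}
So the laws of $Z^\eps$ under $\Q^\eps$ are tight. It suffices to prove the proposition along sequences on which they converge, say to $\Pi$.

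Let $z'=(\psi,\nu)$ lie in the support of $\Pi$. Then $\liminf\Q^\eps(Z^\eps\in B)>0$ for every ball $B$ about $z'$. Apply Proposition \ref{prop:upper} to the new system, as Remark \ref{rem:reuse} allows. It shows that the function $\I_1^T$ built from $\wdt b$ vanishes at $z'$. By Lemma \ref{lm:rate}, $z'$ satisfies \eqref{eq:ode}, and $\nu=\nu_s(dy)\,ds$ with $\nu_s$ stationary for $\wdt b_s(\psi_s,\cdot)$ for a.e.\ $s$. By Step (i), $\nu_s=m^n_s\,dy$. Thus $\Pi$ is supported in $\mathcal Z_n$, and \eqref{eq:Zn} gives $\Q^\eps(Z^\eps\in B(z,\delta))\to1$.

\smallskip\noindent{\bf Step (iii): Cost.} Uniformly on bounded subsets of $D$, $\frac12|u^\eps|^2$ tends to $g=\frac12\|\wdt b-b\|^2_{\Sigma^{-1}}$. By \eqref{eq:third}, the region $|y|\ge R\ge1$ contributes at most $C/R$ to \eqref{eq:H}. Applying \eqref{eq:cont} to $\chi_Rg$ and letting $R\to\infty$, we obtain
\[
\limsup_{\eps\to0}\eps H(\Q^\eps|\PP^\eps)\le\int\langle g,z'\rangle\,\Pi(dz')\le\I_1^T(z)+\delta .
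\]
The last inequality is \eqref{eq:Zn}, since $\langle g,z'\rangle=\En(\psi,m^n,j^n)$ on $\mathcal Z_n$. Now use \eqref{eq:entropy} with $A=\{Z^\eps\in B(z,\delta)\}$.
\end{proof}

\subsubsection{Completion of the Proof}\label{sec:end}

We drop \eqref{eq:N}. Fix $z=(\varphi,\mu)\in\Sp_T$. For $N\ge N_1\vee(|\varphi_0|+1)$ and $0<r\le1$, let
\[
\Gamma^\eps=\{|x_0^\eps-\varphi_0|\le r,\ |y_0^\eps|\le N\}\in\F^\eps_0 .
\]
Whenever $\PP^\eps(\Gamma^\eps)>0$, the process conditioned on $\Gamma^\eps$ is a weak solution that satisfies \eqref{eq:N}. We apply the preceding results to it, with $L\ge\sup|\varphi|$.

For small $\delta$, the event $\{Z^\eps\in B(z,\delta)\}$ is contained in $\Gamma^\eps\cup\{|y_0^\eps|>N\}$. By Proposition \ref{prop:upper}, $\lim_\delta\limsup_\eps\eps\log\PP^\eps(Z^\eps\in B(z,\delta))$ is therefore at most
\[
\max\Big\{-\inf_{|x-\varphi_0|\le r}\I_0(x)-\I_1^T(z),\ \limsup_{\eps\to0}\eps\log\PP^\eps(|y_0^\eps|>N)\Big\}.
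\]
As $N\to\infty$ and $r\to0$, this tends to $-\I^T(z)$, where $\I^T(z)=\I_0(\varphi_0)+\I_1^T(z)$.

Conversely, let $\I^T(z)<\infty$. Choose $N$ with $\limsup\eps\log\PP^\eps(|y_0^\eps|>N)<-\I_0(\varphi_0)$. Then $\liminf\eps\log\PP^\eps(\Gamma^\eps)\ge-\I_0(\varphi_0)$ for every $r$. With $r$ from Proposition \ref{prop:lower}, we get
\[
\liminf_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in B(z,\delta))\ge-\I^T(z)-\delta .
\]
This proves the local LDP in $\Sp_T$. The preimages of balls in the spaces $\Sp_T$ form neighborhood bases in $\Sp$, and $\I=\sup_T\I^T$. Assertion (i) follows.

For (ii), note that $\limsup\eps\log\PP^\eps(|x_0^\eps|\vee|y_0^\eps|>N)\to-\infty$ as $N\to\infty$. Conditioning on the complementary event and using Proposition \ref{prop:tight}, we see that $\{Z^\eps\}$ is exponentially tight in $\Sp_T$ along every sequence. A local LDP together with exponential tightness implies the LDP, including compactness of the sublevel sets \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ98}. Since the sequence is arbitrary, $\{Z^\eps\}$ obeys the LDP in $\Sp_T$ with rate function $\I^T$. Finally, $\Sp$ is the projective limit of the spaces $\Sp_T$. The Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ98} gives the LDP in $\Sp$ with rate function $\sup_T\I^T=\I$. \qed

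\section{Examples}\label{sec:ex}

In this section $d=l=1$, and the initial data are zero unless stated otherwise.

\subsection{Discontinuous Force and Friction}

Let $F^\eps=\sgn y-x$, $\lambda^\eps=2+\sgn y$, $b^\eps=-y$, and $\sigma^\eps=1$. The force and the friction switch whenever a fast Ornstein--Uhlenbeck process changes sign. Theorem \ref{thm:main}(ii) applies, although the friction is not smooth. On the line, an integrable divergence-free field vanishes. So wherever $\I$ is finite,
\[
\dot\varphi_s=\int\frac{\sgn y-\varphi_s}{2+\sgn y}\,m_s(y)\,dy,\qquad
\I(\varphi,\mu)=\frac12\int_0^\infty\!\!\int\Big(\frac{m_s'(y)}{2m_s(y)}+y\Big)^2m_s(y)\,dy\,ds .
\]

\subsection{Why the Hypotheses Need Correcting}\label{sec:counter}

Let $F^\eps=0$ and $\lambda^\eps=\sigma^\eps=1$. Let $b^\eps(y)=-y$ for $|y|\le r_\eps$ and $b^\eps(y)=-\sgn y$ otherwise. We consider two choices of $r_\eps$.
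\begin{itemize}
\item For $r_\eps=1$, every hypothesis of \cite[Theorem 2.1]{NY} holds except their (2.9). That condition also holds if its denominator $|y|^2$ is replaced by $|y|$.
\item For $r_\eps=\eps^{-1/4}$, every hypothesis holds except the uniform bound on $b^\eps$. Here $\ell_{T,L}=-1$.
\end{itemize}
In neither case does $\{Z^\eps\}$ obey an LDP.

To see this, take $T=1$ and change the measure as in Step (i), with $u^\eps=1-b^\eps$. Under $\Q^\eps$, the process $Y^\eps_{\eps t}$, $t\le1/\eps$, is a Brownian motion with unit drift. Its expected time in any interval is at most the length of that interval. Hence $H(\Q^\eps|\PP^\eps)\le2/\eps+4r_\eps^3\le6/\eps$. For the same reason, each closed set $A_M=\{(\varphi,\mu):\mu_1((-M,M))\le1/2\}$ satisfies $\Q^\eps(Z^\eps\in A_M)\to1$. By \eqref{eq:entropy},
\[
\liminf_{\eps\to0}\eps\log\PP^\eps(Z^\eps\in A_M)\ge-6\qquad\text{for every }M .
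\]
If an LDP held with some rate function $\I$, the compact set $\{\I\le7\}$ would miss $A_M$ for large $M$. The upper bound for $A_M$ would then contradict this estimate.

A bound on the initial velocity that holds only for $\eps$ below a random threshold is also insufficient. Take $F^\eps=0$, $\lambda^\eps=1$, and $x_1^\eps=\eps^{-2}\1_{\{U<\eps\}}$, with $U$ uniform on $(0,1)$. Then $\eps|x_1^\eps|\to0$ a.s. However, $X^\eps_t=1-e^{-t/\eps^2}$ with probability $\eps$, whereas $\I(\varphi,\mu)=\infty$ unless $\varphi\equiv0$.

\subsection{An Environment Faster Than the Velocity}

Our treatment of \eqref{eq:split} uses the fact that the environment varies more slowly than the velocity relaxes. Some such condition is necessary. Take $F=1$, $\lambda(y)=2+\sin y$, and the deterministic environment $t/\eps^3$ in place of $Y^\eps_t$. Then
\[
p^\eps_t=\frac1{\eps^2}\int_0^te^{-2(t-s)/\eps^2+O(\eps)}ds,
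\]
so $X^\eps_t\to t/2$. The solution of the first-order equation is $\int_0^t(2+\sin(s/\eps^3))^{-1}ds$, which tends to $t/\sqrt3$. The two equations thus have different rate functions. Consequently the transfer of the first-order LDP to arbitrary fast processes in \cite[Section 3]{NY} requires an additional hypothesis, and we do not pursue it here.

\begin{thebibliography}{99}

\bibitem{BC15} A.C. Barato and R. Chetrite, A formal view on level 2.5 large deviations and fluctuation relations, {\it J. Stat. Phys.} {\bf 160} (2015), 1154--1172.

\bibitem{BFG15} L. Bertini, A. Faggionato, and D. Gabrielli, Large deviations of the empirical flow for continuous time Markov chains, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 51} (2015), 867--900.

\bibitem{BKR96} V.I. Bogachev, N.V. Krylov, and M. R\"ockner, Regularity of invariant measures: the case of non-constant diffusion part, {\it J. Funct. Anal.} {\bf 138} (1996), 223--242.

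\bibitem{BRS02} V.I. Bogachev, M. R\"ockner, and W. Stannat, Uniqueness of solutions of elliptic equations and uniqueness of invariant measures of diffusions, {\it Sb. Math.} {\bf 193} (2002), 945--976.

\bibitem{BDG18} A. Budhiraja, P. Dupuis, and A. Ganguly, Large deviations for small noise diffusions in a fast Markovian environment, {\it Electron. J. Probab.} {\bf 23} (2018), no. 112, 1--33.

\bibitem{CF15} S. Cerrai and M. Freidlin, Large deviations for the Langevin equation with strong damping, {\it J. Stat. Phys.} {\bf 161} (2015), 859--875.

\bibitem{DZ98} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed., Springer, New York, 1998.

\bibitem{DV76} M.D. Donsker and S.R.S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, III, {\it Comm. Pure Appl. Math.} {\bf 29} (1976), 389--461.

\bibitem{DR26} P. Dupuis and M. Rousset, Joint mean-field and Donsker--Varadhan large deviations for general diffusions, arXiv:2612.26167.

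\bibitem{FK06} J. Feng and T.G. Kurtz, {\it Large Deviations for Stochastic Processes}, Amer. Math. Soc., Providence, 2006.

\bibitem{FS20} G. Ferr\'e and G. Stoltz, Large deviations of empirical measures of diffusions in weighted topologies, {\it Electron. J. Probab.} {\bf 25} (2020); arXiv:1906.09411.

\bibitem{Kry80} N.V. Krylov, {\it Controlled Diffusion Processes}, Springer, New York, 1980.

\bibitem{Lip96} R. Liptser, Large deviations for two scaled diffusions, {\it Probab. Theory Related Fields} {\bf 106} (1996), 71--104.

\bibitem{NY} N.N. Nguyen and G. Yin, Second-order fast-slow stochastic systems, arXiv:2112.06081. Numbering refers to the arXiv text.

\bibitem{Puh16} A.A. Puhalskii, On large deviations of coupled diffusions with time scale separation, {\it Ann. Probab.} {\bf 44} (2016), 3111--3186.

\bibitem{Qian26} H. Qian, Smoluchowski--Kramers approximation meets Khasminskii averaging principles in nonequilibrium random environments I, arXiv:2607.03360.

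\bibitem{Ver99} A.Yu. Veretennikov, On large deviations in the averaging principle for SDEs with a ``full dependence'', {\it Ann. Probab.} {\bf 27} (1999), 284--296.

\end{thebibliography}
\end{document}
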